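\documentclass[aps,prd,onecolumn,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\FP}{\mathrm{FP}\!\int}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Second-order redshift of bound orbits in Kerr spacetime from the first-order field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existing self-force formula for Detweiler's redshift at second order applies to circular orbits in Schwarzschild spacetime. It requires the second-order metric perturbation, which is infrared divergent for a periodic orbit under retarded or standing-wave boundary conditions. Using Feynman boundary conditions, I define the second-order redshift for almost every bound orbit about a subextremal Kerr black hole, and I show that the second-order field is not needed to calculate it. The redshift equals an explicit worldline average plus the finite part of an integral of the cubic Einstein-Hilbert Lagrangian, both evaluated on the first-order field. This expression is gauge invariant, and it has no logarithmic divergence at the particle, at the horizon, or at infinity. The calculation is thereby reduced to a quadrature over first-order retarded modes.
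\end{abstract}
\maketitle

\section{Introduction}
Self-force theory describes a binary by expanding its metric in powers of the smaller mass. Its chief application is to extreme-mass-ratio inspirals, but much of its contact with other approaches has come through one conservative quantity, the redshift. This is the mean rate of proper time on the small body, measured in a regular effective metric and regarded as a function of the orbital frequencies~\cite{Detweiler08,BarackSago}. At first order it has been calculated for generic orbits in Kerr~\cite{Nasipak}, and it determines the conservative Hamiltonian~\cite{LBW,Fujita,Lewis}.

Much less is known at second order. Pound~\cite{Pound14} expressed the redshift of a circular Schwarzschild orbit in terms of the first- and second-order regular fields. Bini and Damour~\cite{BiniDamour} showed that, given the first law of binary mechanics, this function would fix the next term in the main effective-one-body (EOB) potential. Binding energies and fluxes have since been calculated at second order~\cite{PWWM,Leather1}, but to my knowledge the redshift has not.

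There are two obstacles. The first is cost. The second-order field equation has a strongly singular source that couples infinitely many modes~\cite{MWP}, and in Kerr the input for that equation is still being assembled~\cite{Leather2}. The second obstacle is one of definition. For a periodic orbit, the second-order field is infrared divergent with standing-wave boundary conditions~\cite{Pound14} and also with retarded ones~\cite{Pound15}. The retarded problem is cured by letting the binary evolve~\cite{Pound15}, but the system is then no longer conservative. Blanco, Flanagan, and Harte~\cite{BFH} recently studied several definitions of second-order conservative dynamics in a scalar model, and infrared divergences confined their results to unbound orbits.

This paper addresses both obstacles. I take positive-frequency modes to be retarded and negative-frequency modes to be advanced. With these boundary conditions, waves cannot combine to produce the slowly decaying stationary source that causes the divergence. I then eliminate the second-order field from the redshift, for eccentric and inclined orbits as well as circular ones, and for any subextremal spin.

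Several of the underlying ideas are old. A stationary action can be evaluated to cubic order from a first-order solution. This is Wigner's $2n+1$ rule, and its analogue underlies the post-Newtonian Fokker action~\cite{Fokker} and post-Minkowskian effective field theories of the mass-ratio expansion~\cite{EFT,Driesse}. Variational principles for periodic binaries go back to Blackburn and Detweiler~\cite{Blackburn}, and for invariant tori to Percival~\cite{Percival}. The real part of a Feynman action is a common definition of conservative dynamics in weak-field calculations~\cite{Porto,Driesse}, and cubic integrals of Green's functions appear in Ref.~\cite{BFH}. What is new here is a finite, explicit formula for bound orbits in the strong field, and a derivation showing that it equals the redshift defined by the regular field of matched asymptotic expansions.

\subsection{Plan of this paper}
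Section~\ref{preview} states the result and its assumptions. Section~\ref{worldline} specifies the orbits and boundary conditions and extends Pound's formula to generic orbits. Section~\ref{field} eliminates the second-order field, and Sec.~\ref{gauge} proves gauge invariance. Those sections hold the black hole's surface gravity and angular velocity fixed; Sec.~\ref{ensemble} converts the result to fixed area and angular momentum. Section~\ref{summary} outlines a numerical scheme and lists what remains open. The Appendix tests the formula on an exact solution.

I set $G=c=1$ and use signature $-+++$. The background $g_{\alpha\beta}$ is a Kerr metric in Boyer-Lindquist coordinates, with mass $M$, spin parameter $a$, surface gravity $\kappa>0$, and horizon angular velocity $\Omega_H$. It defines $\nabla$ and moves indices. A dot between rank-two tensors denotes full contraction.

\section{Preview}\label{preview}
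Let a nonspinning, spherical body of mass $\mu$ orbit the black hole. Write the full and effective metrics as
\begin{equation}
{\sf g}=g+\mu h+\mu^2 j+O(\mu^3),\qquad \tilde g=g+\mu R+\mu^2K+O(\mu^3),
\end{equation}
where $R$ and $K$ are the regular parts of $h$ and $j$. The body follows a geodesic of $\tilde g$~\cite{Pound12}. I write that curve as $x_0+\mu x_1+O(\mu^2)$, where $x_0$ is the Kerr geodesic with the same frequencies. Let $u^\alpha$ and $\tau$ be the four-velocity and proper time on $x_0$, let $\zeta=d\tau/dt$, and let $\av{\cdot}$ be the long-time average in $t$. The redshift is
\begin{equation}
z=\av{d\tilde\tau/dt}=z_0+\mu z_1+\mu^2z_2+O(\mu^3),
\end{equation}
with $z_0=\av\zeta$. Pound's variable $\tilde U$ is $1/z$.

Section~\ref{worldline} shows that
\begin{align}
z_1&=-\tfrac12\av{\zeta R_{uu}},\qquad z_2=-\tfrac12\av{\zeta K_{uu}}+W,\label{z2K}\\
W&=-\av{\zeta\left(\tfrac18R_{uu}^2+\tfrac12F_\alpha x_1^\alpha\right)},\label{W}
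\end{align}
where $R_{uu}=R_{\alpha\beta}u^\alpha u^\beta$, and
\begin{equation}
F^\alpha=-\tfrac12(g^{\alpha\beta}+u^\alpha u^\beta)(2\nabla_\gamma R_{\beta\delta}-\nabla_\beta R_{\gamma\delta})u^\gamma u^\delta\label{F}
\end{equation}
is the first-order self-force. Equation~\eqref{z2K} generalizes the formula of Ref.~\cite{Pound14}, and like that formula it contains the second-order field.

The main result is that the same quantity is given by
\begin{equation}
\boxed{\;z_2=3W-\frac{3}{16\pi}\,I,\qquad I=\FP L_3[h].\;}\label{main}
\end{equation}
Here and below, $\int f$ means $\av{\int f\sqrt{-g}\,d^3x}$, taken over a slice of constant $t$ outside the horizon. The symbol FP denotes the finite part defined in Sec.~\ref{convergence}. The integrand is
\begin{align}
L_3[h]={}&-\bar h^{\alpha\beta}\left(c^\gamma_{\alpha\delta}c^\delta_{\beta\gamma}-c^\gamma_{\alpha\beta}c^\delta_{\gamma\delta}\right)
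+g^{\alpha\beta}\left(2c^\gamma_{\alpha\delta}\hat c^\delta_{\beta\gamma}-c^\gamma_{\alpha\beta}\hat c^\delta_{\gamma\delta}-\hat c^\gamma_{\alpha\beta}c^\delta_{\gamma\delta}\right),\label{L3}\\
c^\gamma_{\alpha\beta}={}&\tfrac12\left(\nabla_\alpha h^\gamma{}_\beta+\nabla_\beta h^\gamma{}_\alpha-\nabla^\gamma h_{\alpha\beta}\right),\qquad
\hat c^\gamma_{\alpha\beta}=-h^\gamma{}_\delta\,c^\delta_{\alpha\beta},
\end{align}
with $\bar h$ the trace reverse of $h$. Only first-order quantities enter Eq.~\eqref{main}.

More precisely, suppose the orbit satisfies the nonresonance conditions (C1)--(C2) of Sec.~\ref{orbits} and the first-order field is \emph{admissible}, meaning that it obeys the boundary conditions of Sec.~\ref{dynamics}. I prove three statements.
\begin{enumerate}
\item[(i)] $I$ is finite and involves no arbitrary scale.
\item[(ii)] Equations~\eqref{z2K} and~\eqref{main} agree for every admissible solution $j$ of the second-order Einstein equation.
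\item[(iii)] The right-hand side of Eq.~\eqref{main} is invariant under admissible gauge transformations.
\end{enumerate}
The proofs use the published local form of the field near the body, restated as (L1)--(L3) below. I assume the usual regularity of the first-order retarded solution, stated as (A). I do not prove that $j$ exists, and statements (i) and (iii) do not require it to.

The field $h$ is complex, and so is $z$. The real part of $z_1$ is the usual first-order redshift. I define the conservative second-order redshift to be the real part of $z_2$.

\section{Worldline picture: a geodesic of the effective metric}\label{worldline}
\subsection{Formalism}\label{orbits}
I consider circular equatorial orbits, stable eccentric equatorial orbits, and stable eccentric, inclined, nonpolar orbits. They have $d=1$, $2$, and $3$ frequencies, respectively, which I collect in a vector $\bm\Omega$. Eccentric orbits in Schwarzschild belong to the second class. The phases are $\bm q=\bm\Omega t+\bm q_0$. The functions $r$, $\theta$, and $\phi-q^\phi$ are periodic in $(q^r,q^\theta)$. If the phases are measured from turning points, the first two functions are even and the third is odd. The family of orbits is therefore invariant under
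\begin{equation}
\iota:\ (t,\phi,\bm q)\mapsto(-t,-\phi,-\bm q),
\end{equation}
which is an isometry of $g$ and reverses $u^\alpha$.

Let $\check{\bm\Omega}$ be $\bm\Omega$ with $\Omega^\phi$ replaced by $\Omega^\phi-\Omega_H$. I impose two conditions.
\begin{enumerate}
\item[(C1)] If $d\geq2$, the Jacobian $\partial\bm\Omega/\partial\bm J$ of the frequencies with respect to the geodesic actions is invertible.
\item[(C2)] There are $c_0,p_0>0$ such that $|\bm n\cdot\bm\Omega|$ and $|\bm n\cdot\check{\bm\Omega}|$ are at least $c_0|\bm n|^{-p_0}$ for all nonzero $\bm n\in\mathbb Z^d$.
\end{enumerate}
Condition (C1) excludes the singular surfaces discussed in Ref.~\cite{WBS}, and (C2) excludes a set of frequencies of measure zero. For circular orbits the only requirement is $\Omega^\phi\neq\Omega_H$.

All fields are quasiperiodic. That is, their components are functions of $(r,\theta,\phi-q^\phi,q^r,q^\theta)$, with $\partial_t=\bm\Omega\cdot\partial_{\bm q}$. The time average is then the average over $\bm q$, and time derivatives average to zero. For $d\leq2$ the fields are also symmetric about the equatorial plane.

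Near the worldline, I take the gauge to be the Lorenz gauge up to a smooth, quasiperiodic, $\iota$-invariant transformation with generator $\xi^\alpha$. Let $s$ be the orthogonal geodesic distance from $x_0$. The first local input~\cite{DW,Pound12,PoundMiller} is the following.
\begin{enumerate}
\item[(L1)] The fields split as
\begin{equation}
h=S+R,\qquad j=Q+P+K.\label{split}
\end{equation}
$R$ and $K$ are smooth, and $\tilde g$ is a vacuum metric. The singular field $S$ behaves as $2(g_{\alpha\beta}+2u_\alpha u_\beta)/s+O(s)$. In the notation of Ref.~\cite{PoundMiller}, and per appropriate power of $\mu$, $Q=h^{\rm SS}$ and $P=h^{\rm SR}+h^{\delta m}+h^{\delta z}$. A smooth gauge transformation adds $\Lie_\xi S$ to $P$~\cite{Pound14}.
\end{enumerate}
The local expansions are algebraic in the worldline data, so they hold equally for complex data.

\subsection{Conservative dynamics}\label{dynamics}
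Define
\begin{equation}
\Lambda=\{\bm n\in\mathbb Z^d:\ \bm n\cdot\bm\Omega>0\}\cup\{0\},\qquad
\nu_{\bm n}=\bm n\cdot\bm\Omega,\qquad \sigma_{\bm n}=\frac{\bm n\cdot\check{\bm\Omega}}{2\kappa},
\end{equation}
and let $\rho=r-r_+$, where $r_+$ is the horizon radius. I call a quasiperiodic field $f$ admissible if it is $\iota$-invariant, is smooth off the worldline, and has the following behavior at the two ends of the slice.
\begin{enumerate}
\item[(B1)] At large $r$, $f=\sum_{\bm n\in\Lambda}e^{i\nu_{\bm n}r}f^\infty_{\bm n}$. The Cartesian components of $f_{\bm n}^\infty$, and all their derivatives by $r\partial_r$, rotations, and $\partial_{\bm q}$, are bounded by a fixed power of $r$. The constants in these bounds decrease faster than any power of $|\bm n|$.
\item[(B2)] Near the horizon, $f=\sum_{\bm n\in\Lambda}\rho^{-i\sigma_{\bm n}}f^H_{\bm n}$. The components of $f_{\bm n}^H$ have termwise differentiable expansions in $\rho^p(\ln\rho)^l$, with integers $p$ bounded below and $l\geq0$ bounded above. Coefficients and remainders decrease faster than any power of $|\bm n|$.
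\item[(B3)] The $\bm n=0$ terms are stationary and axisymmetric, and $f_0^H$ is smooth across the bifurcation surface of $g$. For some $\delta<1/2$, $f_0^\infty$ and its derivatives in (B1) are $O(r^{\delta-1})$ for a metric perturbation and $O(r^\delta)$ for a gauge vector.
\end{enumerate}
I call $\bm n$ the degree of a term. By (C2), distinct degrees have distinct exponents, so the expansions are unique up to terms that decay faster than any power. Condition (B3) normalizes $t$ at infinity and keeps $\kappa$ and $\Omega_H$ at their background values.

The forms (B1) and (B2) are preserved by products and derivatives. Moreover, two nonzero elements of $\Lambda$ never add to zero. Hence
\begin{equation}
\text{\emph{the degree-zero part of a product is the product of the degree-zero parts.}}\label{key}
\end{equation}
This is the property that removes the infrared divergence. A real radiative field contains both $e^{i\nu r}$ and $e^{-i\nu r}$, and their product gives the stationary sector a source that decays only as $r^{-2}$. An admissible field has no such product.

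An admissible $h$ is built from the usual retarded solution, $h^{\rm ret}=\sum_{\bm k}h_{\bm k}$ with $h_{\bm k}\propto e^{-i\bm k\cdot\bm q}$. I assume that solution has the standard regularity.
\begin{enumerate}
\item[(A)] The oscillatory part of $h^{\rm ret}$ is smooth off the worldline, including at the future horizon. In retarded coordinates at large $r$, it and its derivatives listed in (B1) are bounded by a fixed power of $r$. The stationary part $h_0$ is $\iota$-invariant and obeys (B3).
\end{enumerate}
The last requirement fixes the mass and spin perturbations in $h_0$ by setting $\delta\kappa=\delta\Omega_H=0$. That can always be arranged, because the map from $(M,a)$ to $(\kappa,\Omega_H)$ has the smooth inverse
\begin{equation}
M=\frac{1}{2\kappa+2\sqrt{\kappa^2+\Omega_H^2}},\qquad a=\frac{M\Omega_H}{\sqrt{\kappa^2+\Omega_H^2}}.\label{Mkappa}
\end{equation}

Now set
\begin{equation}
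h=h_0+\sum_{\bm k\cdot\bm\Omega>0}\left(h_{\bm k}+\iota^*h_{\bm k}\right).\label{hF}
\end{equation}
The source is $\iota$-invariant, so $\iota^*h_{\bm k}$ is the advanced solution for the mode $-\bm k$. Thus $h$ solves the first-order equation. The mode $h_{\bm k}$ carries a factor $e^{i\nu_{\bm k}r}$ at infinity and $\rho^{-i\sigma_{\bm k}}$ at the horizon, and $\iota$ does not act on $r$. Both terms in the sum therefore have degree $\bm k$. The smoothness in (A) gives the rapid decrease in $\bm k$, so $h$ is admissible.

The difference $h-h^{\rm ret}$ is the negative-frequency part of the smooth, real, $\iota$-odd field $h^{\rm adv}-h^{\rm ret}$. It is therefore smooth and belongs to $R$. Its complex conjugate is minus its image under $\iota$, so its contribution to $\av{\zeta R_{uu}}$ is imaginary. This shows that ${\rm Re}\,z_1$ is the usual first-order redshift, at fixed $\kappa$ and $\Omega_H$.

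\subsection{The redshift variable}\label{redshift}
For a quasiperiodic displacement $\delta x$ with $\delta x^t=0$, and a smooth perturbation $H$, define
\begin{equation}
Z[\delta x,H]=\av{\sqrt{-(g+H)_{\alpha\beta}\,\dot x^\alpha\dot x^\beta}},\qquad x=x_0+\delta x,
\end{equation}
where the overdot is $d/dt$. Since time derivatives average to zero, $Z$ is stationary in $\delta x$ exactly when $x$ is a geodesic of $g+H$. Its expansion is $Z=z_0+Z_1[H]+Z_2[\delta x,H]+\cdots$, with
\begin{align}
Z_1[H]&=-\tfrac12\av{\zeta H_{uu}},\\
Z_2[\delta x,H]&=Z_{xx}[\delta x]-\av{\zeta F_\alpha[H]\,\delta x^\alpha}-\tfrac18\av{\zeta H_{uu}^2}.\label{Z2}
\end{align}
Here $Z_{xx}$ is quadratic in $\delta x$. The force $F_\alpha[H]$ is Eq.~\eqref{F} with $H$ in place of $R$, and it results from varying the curve in $\frac12\int H_{uu}\,d\tau$. There is no term linear in $\delta x$ alone, because $x_0$ is a geodesic.

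The displacement $x_1$ is the stationary point of $Z_2[\,\cdot\,,R]$. To see that it exists for $d\geq2$, write the geodesic Hamiltonian of $g+\mu R$, with $t$ as time, as $\mathcal H_0(\bm J)+\mu\mathcal H_1(\bm\vartheta,\bm J,\bm q)$ in action-angle variables. Substituting $\bm\vartheta=\bm q+\mu\bm\vartheta_1$ and $\bm J=\bm J_0+\mu\bm J_1$ gives
\begin{equation}
\bm\Omega\cdot\partial_{\bm q}\bm J_1=-\partial_{\bm\vartheta}\mathcal H_1,\qquad
\bm\Omega\cdot\partial_{\bm q}\bm\vartheta_1=\frac{\partial\bm\Omega}{\partial\bm J}\bm J_1+\partial_{\bm J}\mathcal H_1.
\end{equation}
Because $R$ is $\iota$-invariant, the first right-hand side is odd in $\bm q$ and has zero mean. This is the sense in which the motion is conservative. By (C1), a unique choice of $\av{\bm J_1}$ removes the mean of the second right-hand side. By (C2), both equations then have smooth solutions. Requiring $\iota$-invariance fixes the constant in $\bm\vartheta_1$.

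Stationarity under a rescaling of $x_1$ gives $2Z_{xx}[x_1]=\av{\zeta F_\alpha x_1^\alpha}$, and so $Z_2[x_1,R]=W$. Setting $H=\mu R+\mu^2K$ now yields Eq.~\eqref{z2K}. The second-order displacement does not appear.

For circular orbits everything is explicit. With $v=\partial_t+\Omega\partial_\phi$, in the equatorial plane we have
\begin{equation}
-g_{vv}=1-\Omega^2(r^2+a^2)-2M(1-a\Omega)^2/r.
\end{equation}
This is stationary at $r_0^3=M(1-a\Omega)^2/\Omega^2$, where its value is $z_0^2$ and its second derivative is $-6\Omega^2$. By symmetry $x_1$ is radial, and extremizing $-\tilde g_{vv}$ gives
\begin{equation}
x_1^r=-\frac{\partial_rR_{vv}}{6\Omega^2},\qquad
W=-\frac{R_{vv}^2}{8z_0^3}+\frac{(\partial_rR_{vv})^2}{24\,\Omega^2z_0}.\label{Wcirc}
\end{equation}
For $a=0$, using $F_r=\partial_rR_{vv}/(2z_0^2)$, Eq.~\eqref{z2K} becomes
\begin{equation}
\frac{z_0}{z}=1+\frac\mu2R_{uu}+\mu^2\left[\frac12K_{uu}+\frac38R_{uu}^2-\frac{r_0^2}{6M}(r_0-3M)F_r^2\right]+O(\mu^3),
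\end{equation}
which is Pound's formula~\cite{Pound14}.

\section{Field picture: a cubic integral}\label{field}
\subsection{Formalism}
For ${\sf g}=g+H$, let $C^\gamma_{\alpha\beta}$ be the difference between the connections of ${\sf g}$ and $g$. Since $g$ is Ricci flat, the Einstein-Hilbert Lagrangian differs by a divergence from
\begin{equation}
L=\frac{\sqrt{-{\sf g}}}{\sqrt{-g}}\,({\sf g}^{-1})^{\alpha\beta}\left(C^\gamma_{\alpha\delta}C^\delta_{\beta\gamma}-C^\gamma_{\alpha\beta}C^\delta_{\gamma\delta}\right).
\end{equation}
Expand this in symmetric multilinear forms, $L=L_2(H,H)+L_3(H,H,H)+\cdots$. Using $C=c+\hat c+\cdots$ gives Eq.~\eqref{L3} for $L_3[h]=L_3(h,h,h)$.

The Euler-Lagrange derivative of $L$ is $-\sqrt{{\sf g}/g}\;G^{\alpha\beta}[{\sf g}]$, which I expand as $\E_1[H]+\E_2[H,H]+\cdots$. I likewise expand $\Pi^\gamma=\partial L/\partial(\nabla_\gamma H)$ as $\Pi_1^\gamma[H]+\Pi_2^\gamma[H,H]+\cdots$. For any fields $\psi$, $f$, and $f'$, the first-variation formula gives
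\begin{align}
2L_2(\psi,f)&=\psi\cdot\E_1[f]+\nabla_\gamma\left(\psi\cdot\Pi_1^\gamma[f]\right),\label{var1}\\
3L_3(\psi,f,f')&=\psi\cdot\E_2[f,f']+\nabla_\gamma\left(\psi\cdot\Pi_2^\gamma[f,f']\right).\label{var2}
\end{align}

I need two further facts about the field near the body. The first describes the local expansions of Ref.~\cite{PoundMiller}. Assign weight $2$ to the Riemann tensor, weight $0$ to $R$, and weight $-1$ to $x_1$ and $\xi$. Each derivative adds $1$ to the weight.
\begin{enumerate}
\item[(L2)] In Fermi coordinates, $S$, $Q$, and $P$ have expansions in $s^p(\ln s)^l$. The coefficients are polynomials in the unit direction vector, built covariantly from $u^\alpha$ and tensors on the worldline. For $S$ and $Q$, those tensors are the Riemann tensor and its derivatives. $P$ is in addition linear in $R$, $x_1$, $\xi$, and their derivatives. By dimensional analysis, the $s^p$ terms have weight $p+1$ in $S$ and $P$, and weight $p+2$ in $Q$.
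\end{enumerate}

The second fact is that $S+\mu P$ is the linear field of a point mass in the metric $\tilde g$. This was proposed by Detweiler~\cite{Detweiler12} and derived by Upton and Pound, whose treatment includes the Lorenz gauge~\cite{UptonPound}. The statement is covariant under smooth gauge transformations. Expanding the worldline about $x_0$ puts it in the following form.
\begin{enumerate}
\item[(L3)] Off the worldline, $\E_1[Q]+\E_2[S,S]=0$. For any smooth quasiperiodic test field $\psi$ supported near the worldline,
\begin{align}
\int\psi\cdot\E_1[S]&=16\pi Z_1[\psi],\label{dist1}\\
\int\psi\cdot\left(\E_1[P]+2\E_2[S,R]\right)&=16\pi\,\frac{d}{d\lambda}Z_2[x_1,R+\lambda\psi]\Big|_{\lambda=0}.\label{dist2}
\end{align}
\end{enumerate}
The left-hand sides are well-defined distributions, since they are linear in the singular fields. I may truncate $Q$ and $P$ after order $s^0$. Doing so adds $O(s\ln s)$ terms to $K$ and locally integrable terms to these equations, and neither affects any limit below.

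The following observation disposes of all terms that are nonlinear in the singular field.

\emph{Lemma.} Let $Y$ be a scalar on the worldline, built polynomially from $g$, $u$, and the tensors in (L2). If $Y$ has odd weight, then $\av{\zeta Y}=0$. If $Y$ has weight $2$ and involves no tensor other than $g$, $u$, and the Riemann tensor, then $Y=0$.

\emph{Proof.} Count a derivative along the worldline as $u^\alpha\nabla_\alpha$. For each tensor in (L2), rank and weight have the same parity. A scalar of odd weight therefore contains an odd number of factors of $u$. The map $\iota$ reverses $u$ and preserves the other tensors, so $Y$ is odd in $\bm q$, while $\zeta$ is even. In the second case $Y$ is linear in the Riemann tensor. It is then a contraction of the Ricci tensor, which vanishes. $\square$

\subsection{Convergence}\label{convergence}
I now define the finite part and prove statement (i).

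\emph{Infinity.} By~\eqref{key}, the degree-zero part of $L_3[h]$ is $L_3[h_0^\infty]=O(r^{3\delta-5})$, which is absolutely integrable. For $\bm n\neq0$, define the radial integral by inserting $e^{-\epsilon r}$ and letting $\epsilon\to0^+$. Integrating by parts a fixed number of times shows that the limit exists, at the cost of a fixed power of $1/\nu_{\bm n}$. By (C2), that cost is polynomial in $|\bm n|$, so the sum over degrees converges.

\emph{Horizon.} The degree-zero part is $L_3[h_0^H]$, which is smooth. For $\bm n\neq0$, integrate the finitely many nonintegrable terms with Hadamard's rule,
\begin{equation}
\FP_0^{\rho_1}\rho^{p-i\sigma}(\ln\rho)^l\,d\rho=\frac{\partial^l}{\partial p^l}\,\frac{\rho_1^{\,p+1-i\sigma}}{p+1-i\sigma}.
\end{equation}
The denominator is at least $|\sigma_{\bm n}|$ in modulus. It never vanishes, and by (C2) the sum over degrees again converges.

These rules depend only on the integrand and introduce no scale. Under them, the integral of the radial derivative of a term of nonzero degree receives nothing from the end at infinity or at the horizon. So \emph{only degree-zero terms can contribute boundary terms there}.

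\emph{Worldline.} Here
\begin{equation}
L_3[h]=L_3(S,S,S)+3L_3(S,S,R)+O(s^{-2}).
\end{equation}
A logarithmic divergence could come only from terms of order $s^{-3}$, including those produced by expanding the volume element. These have weight $2$ in the first term and weight $1$ in the second. Averaging over directions turns them into scalars, so by the Lemma they average to zero.

The power divergences are easily found. After averaging over directions, only the isotropic part of $R$ contributes to them. For a static perturbation of flat space with $h_{tt}=\alpha$, $h_{ij}=\beta\delta_{ij}$, and $\nabla\alpha=\nabla\beta$, Eq.~\eqref{L3} reduces to
\begin{equation}
L_3=-\tfrac14(3\alpha+\beta)\,|\nabla\beta|^2.\label{iso}
\end{equation}
Insert $\alpha=2/s+R_{uu}$ and $\beta=2/s+\frac13(R^\gamma{}_\gamma+R_{uu})$. The finite part is then
\begin{equation}
I=\lim_{\epsilon\to0}\left[\,\int_{s>\epsilon}L_3[h]+\frac{16\pi z_0}{\epsilon^2}+\frac{4\pi}{3\epsilon}\av{\zeta\left(10R_{uu}+R^\gamma{}_\gamma\right)}\right],\label{I}
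\end{equation}
with the two ends of the slice treated as above. The limit exists, which proves (i).

\subsection{Flux through the worldtube}
Let $j$ be any admissible field with the local form~\eqref{split}, where $K$ is now an arbitrary smooth field. I do not yet require $j$ to solve the Einstein equation. Off the worldline, its defect is
\begin{equation}
\D=\E_1[j]+\E_2[h,h].
\end{equation}
By (L3), $\D=O(s^{-1}\ln s)$ near the worldline. Define the current
\begin{equation}
\J^\gamma=h\cdot\Pi_1^\gamma[j]-j\cdot\Pi_1^\gamma[h]+h\cdot\Pi_2^\gamma[h,h].
\end{equation}
Equations~\eqref{var1} and~\eqref{var2}, together with $\E_1[h]=0$, give
\begin{equation}
\nabla_\gamma\J^\gamma=3L_3[h]-h\cdot\D\qquad(s>0).\label{div}
\end{equation}

I integrate this over $s>\epsilon$. The two ends of the slice contribute nothing. At infinity, the degree-zero part of $\J^r$ is $O(r^{2\delta-3})$, so its flux tends to zero. At the horizon, the degree-zero part of $\J$ is a smooth stationary vector field. Its flux is proportional to $\J^\gamma\nabla_\gamma r$, and $\nabla_\gamma r$ vanishes on the bifurcation surface. Therefore
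\begin{equation}
3I-\FP h\cdot\D=-\Phi,\label{stokes}
\end{equation}
where $\Phi$ is the $\epsilon^0$ term in the averaged flux of $\J$ out of the tube $s=\epsilon$.

To evaluate $\Phi$, substitute Eq.~\eqref{split} into $\J$. Terms with no singular factor give zero as $\epsilon\to0$. The rest fall into four groups.

\emph{Terms of type $SSS$ or $SQ$.} Their flux at order $\epsilon^0$, including any logarithms, is a scalar of weight $2$ built from the Riemann tensor. It vanishes by the Lemma.

\emph{Terms of type $SSR$, $SP$, or $RQ$.} Their flux at order $\epsilon^0$, including any logarithms, is a scalar of weight $1$. Its average vanishes by the Lemma.

\emph{Terms of type $SK$.} These are $S\cdot\Pi_1[K]-K\cdot\Pi_1[S]$. By Eq.~\eqref{var1}, their distributional divergence is $K\cdot\E_1[S]$ plus a locally integrable function. By Eq.~\eqref{dist1}, their flux tends to $16\pi Z_1[K]$.

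\emph{Terms of type $SRR$ or $RP$.} These are
\begin{equation}
\mathcal K=R\cdot\Pi_1[P]-P\cdot\Pi_1[R]+2R\cdot\Pi_2[S,R]+S\cdot\Pi_2[R,R].
\end{equation}
They are linear in the singular fields, so Eqs.~\eqref{var1} and~\eqref{var2} apply as identities between distributions. With $\E_1[R]=0$, they give
\begin{equation}
\nabla_\gamma\mathcal K^\gamma=-R\cdot\left(\E_1[P]+2\E_2[S,R]\right)+9L_3(S,R,R)-S\cdot\E_2[R,R].
\end{equation}
The last two terms are $O(s^{-2})$, so their integral over the tube tends to zero. For the first, use Eq.~\eqref{dist2} with $\psi=R$, and then Eq.~\eqref{Z2}. The flux tends to
\begin{equation}
16\pi\av{\zeta\left(F_\alpha x_1^\alpha+\tfrac14R_{uu}^2\right)}=-32\pi W.
\end{equation}

Adding the four groups,
\begin{equation}
\Phi=16\pi Z_1[K]-32\pi W.\label{Phi}
\end{equation}

\subsection{The redshift variable}
Equations~\eqref{stokes} and~\eqref{Phi} combine to give
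\begin{equation}
Z_1[K]+W=3W-\frac{3}{16\pi}I+\frac{1}{16\pi}\FP h\cdot\D.\label{master}
\end{equation}
The left-hand side is $z_2$ as given by Eq.~\eqref{z2K}. If $j$ solves the second-order Einstein equation, then $\D=0$ and Eq.~\eqref{main} follows. This proves (ii). If $j$ is only an approximate solution, the last term in Eq.~\eqref{master} is the exact error in its redshift.

The factor of $3$ has a simple interpretation. The combination $\mu^3(W-I/16\pi)$ is minus the cubic term in the action per unit time, evaluated on the first-order solution. The redshift is its derivative with respect to $\mu$.

\section{Gauge transformations}\label{gauge}
Let $\xi^\alpha$ be an admissible vector field that is smooth on the worldline. To avoid assuming that a second-order solution exists, I take $j$ to be $Q+P$ multiplied by a cutoff function that equals $1$ near the worldline. This is an admissible trial field. The transformed fields are~\cite{Pound14}
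\begin{align}
h'&=h+\Lie_\xi g,& j'&=j+\Lie_\xi h+\tfrac12\Lie_\xi^2g,\\
R'&=R+\Lie_\xi g,& K'&=K+\Lie_\xi R+\tfrac12\Lie_\xi^2g,
\end{align}
with $S'=S$, $Q'=Q$, and $P'=P+\Lie_\xi S$. They are admissible and obey (L2) and (L3), so Eq.~\eqref{master} holds in both gauges.

The left-hand side of that equation is invariant. The two effective metrics are related by a diffeomorphism that moves points by a bounded amount. It therefore maps the geodesic of one to the geodesic of the other, and it preserves both the frequencies and the mean proper time per unit $t$.

The last term is also invariant. Off the worldline, the Einstein tensor vanishes through first order in $\mu$. Its second-order coefficient is therefore gauge invariant, and by the Bianchi identity it is conserved. That is, $\D'=\D$ and $\nabla_\alpha\D^{\alpha\beta}=0$. Hence
\begin{equation}
h'\cdot\D'-h\cdot\D=2\nabla_\alpha\left(\xi_\beta\D^{\alpha\beta}\right).
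\end{equation}
The flux of $\xi_\beta\D^{\alpha\beta}$ through the tube is $O(\epsilon\ln\epsilon)$. Its degree-zero flux is $O(r^{3\delta-2})$ at large $r$, and it vanishes at the horizon for the same reason as that of $\J$. So the finite-part integral of this divergence is zero.

It follows that $3W-3I/16\pi$ is invariant, which proves (iii).

\section{Fixing the area and spin of the black hole}\label{ensemble}
So far I have held $X^A=(\kappa,\Omega_H)$ fixed as $\mu$ is turned on. Comparisons with post-Newtonian and EOB theory instead fix $N_A=(\mathcal A/8\pi,J_H)$, where $\mathcal A$ and $J_H$ are the horizon's area and angular momentum. By~\eqref{key}, the degree-zero part of ${\sf g}$ near the horizon is a stationary, axisymmetric vacuum metric to all orders in $\rho$. I define $N_A$ from that metric.

In this section I assume that an admissible second-order solution exists and that the first-order solution is differentiable in $X^A$. Write $\partial_A=\partial/\partial X^A$, taken at fixed $\bm\Omega$ and $\mu$. I will show that
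\begin{equation}
\frac{\partial N_A}{\partial\mu}=-\partial_Az+O(\mu^2).\label{maxwell}
\end{equation}
This is the integrability condition for the first law of binary mechanics~\cite{LBW}. Gralla and Le Tiec used its leading order for a corotating orbit~\cite{GLT}.

Consider the symplectic current
\begin{equation}
\omega(\delta_1,\delta_2)=\frac{1}{16\pi}\left(\delta_1\Pi\cdot\delta_2H-\delta_2\Pi\cdot\delta_1H\right).
\end{equation}
It is conserved off the worldline when both variations solve the linearized equation~\cite{Wald}. I apply it to $(\delta_1,\delta_2)=(\partial_A,\partial_\mu)$ through order $\mu$. Only derivatives of $g$ and $h$ with respect to $X^A$ enter at that order. The averaged flux through a sphere near either end of the slice is independent of radius, so it equals its degree-zero part. At infinity it vanishes by (B3).

\emph{Horizon.} For stationary, axisymmetric vacuum metrics, the Noether-charge form of the first law~\cite{Wald} states that
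\begin{equation}
\delta\mathcal Q+\Theta(\delta)=X^A\delta N_A.
\end{equation}
Here $\mathcal Q$ is the Noether charge of $\partial_t$ on a sphere, and $\Theta$ is the flux of the symplectic potential through it, per unit $t$ and toward increasing $r$. Take a second variation and antisymmetrize. The flux of $\omega$ toward increasing $r$ is then $\delta_1X^A\delta_2N_A-\delta_2X^A\delta_1N_A$. Since $\partial_\mu X^A=0$, the flux into the horizon is $-\partial_\mu N_A$.

\emph{Worldtube.} Write ${\sf g}=\tilde g+\lambda\mu(S+\mu P)+\lambda^2\mu^2Q$, where $\lambda=1$ counts singular factors. Each order in $\lambda$ is separately conserved. The $\lambda^0$ term is smooth and has no flux. The flux of the $\lambda^2$ term equals its $\epsilon^0$ coefficient. That coefficient is a scalar of weight $1$, linear in $\partial_Ag$ and $\partial_Ax_0$, which play the roles of $R$ and $x_1$. It averages to zero by the Lemma.

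For the $\lambda^1$ term, let $\Phi_{12}$ be the flux of $\omega(\delta_1,\delta_2)$ out of a fixed tube. By (L3) and the stationarity of $Z$ with respect to the curve, at $\lambda=0$ we have
\begin{equation}
\Phi_{\lambda\mu}=-\mu\,\partial_\mu z,\qquad \Phi_{\lambda A}=-\mu\,\partial_Az.
\end{equation}
Because $\omega$ is an antisymmetrized variation, it is closed as a two-form on the parameter space. Therefore
\begin{equation}
\partial_\lambda\Phi_{A\mu}=\partial_A\Phi_{\lambda\mu}-\partial_\mu\Phi_{\lambda A}=\partial_Az.
\end{equation}
Equating the flux out of the tube to the flux into the horizon gives Eq.~\eqref{maxwell}.

For an isolated Kerr black hole, $N_A=-\partial_AG_0$, with $G_0=M/2$ and $M(X)$ given by Eq.~\eqref{Mkappa}. Equation~\eqref{maxwell} then integrates to
\begin{equation}
N_A=-\partial_A\left(G_0+\mu z_0+\tfrac12\mu^2z_1\right)+O(\mu^3).
\end{equation}
To keep $N_A$ fixed, substitute $X\to X+\mu X_1+\mu^2X_2$. With primes denoting derivatives with respect to $X^A$, the shifts obey
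\begin{equation}
G_0''X_1=-z_0',\qquad
G_0''X_2=-\tfrac12G_0'''X_1X_1-z_0''X_1-\tfrac12z_1'.
\end{equation}
The matrix $G_0''=-\partial N/\partial X$ is invertible, since both $N$ and $X$ are coordinates on the subextremal Kerr family. The first equation says that $X_1^A=\partial z_0/\partial N_A$. Expand $z$ and eliminate $X_2$ using $z_0'X_2=-X_1G_0''X_2$. The coefficients of the redshift at fixed area and angular momentum are
\begin{align}
\hat z_1&=z_1+X_1^A\partial_Az_0,\\
\hat z_2&=z_2+\tfrac32X_1^A\partial_Az_1+\tfrac32X_1^AX_1^B\partial_A\partial_Bz_0+\tfrac12X_1^AX_1^BX_1^C\partial_A\partial_B\partial_CG_0.\label{zhat}
\end{align}
Once again, only first-order quantities appear.

As a check, consider a circular orbit in Schwarzschild. The shifts are
\begin{equation}
\frac{\delta\kappa}{\kappa}=-\frac{\mu}{\sqrt{r_0(r_0-3M)}},\qquad \delta\Omega_H=\frac{2\mu\Omega}{r_0z_0}.
\end{equation}
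The first is the constant that rescales time between the Lorenz gauge of Ref.~\cite{Pound14} and an asymptotically flat one. The second is the frame-dragging rate inside a ring of radius $r_0$ that carries the orbit's angular momentum, $\mu r_0^2\Omega/z_0$.

\section{Summary and outline of numerical scheme}\label{summary}
Equation~\eqref{main} gives the second-order redshift of a nonresonant bound orbit in Kerr in terms of the first-order field. Compared with the formula of Ref.~\cite{Pound14}, it allows spin, eccentricity, and inclination, it is infrared finite, and it requires no second-order field equation. It can be evaluated as follows.
\begin{enumerate}
\item Choose a geodesic and calculate its first-order retarded modes in a gauge that satisfies (A). The Lorenz gauge is the natural starting point; gauges with string singularities are not allowed.
\item Adjust the stationary mode so that $\delta\kappa=\delta\Omega_H=0$, and form $h$ from Eq.~\eqref{hF}.
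\item Calculate $R$, $F^\alpha$, and $x_1^\alpha$ on the worldline. Obtain $W$ from Eq.~\eqref{W}, or from Eq.~\eqref{Wcirc} for a circular orbit.
\item Calculate $I$ from Eq.~\eqref{I}. The average selects triples of modes with $\bm k_1+\bm k_2+\bm k_3=0$. Each triple has the single degree $\sum_i{\rm sgn}(\bm k_i\cdot\bm\Omega)\,\bm k_i$, so its finite parts follow from the asymptotic series of the modes. Close to the worldline, use the local expansion of $S$.
\item Form $z_2$ from Eq.~\eqref{main}, convert it with Eq.~\eqref{zhat}, and take the real part.
\end{enumerate}

I have not carried out this calculation. The regularity assumption (A) is taken as given, and so is the existence of $j$ in statement (ii) and Sec.~\ref{ensemble}. Resonant and corotating orbits are excluded.

The choice of conservative dynamics also remains a convention. Different definitions disagree at second order~\cite{BFH}, and in scattering the Feynman prescription has difficulties of its own~\cite{Driesse}. I have shown that it gives a finite, invariant redshift for bound orbits, but not that it agrees with any other prescription. Comparisons with post-Newtonian results should therefore use the same definition~\cite{Porto}. Finally, I have not derived a second-order Hamiltonian. If the first law is adopted at that order, then ${\rm Re}\,\hat z_2$ determines the second-order EOB potential through the algebraic relation of Ref.~\cite{BiniDamour}.

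\appendix
\section{An exactly solvable example}
The derivation of Eq.~\eqref{main} applies whenever the flux of $\J$ through the outer boundaries vanishes. This permits an exact test of the worldline term and the finite part together.

Take a flat background, with the body at rest at the center of a sphere $s=b$ on which ${\sf g}=g$. Both $h$ and $j$ vanish on this wall, so $\J$ vanishes there too. The exact solution is the Schwarzschild metric of mass $\mu$ in isotropic coordinates, with time and length rescaled by constants to match the flat metric at the wall. The effective metric is flat, and its proper time is the Schwarzschild time. Since $t$ is proper time on a wall of areal radius $b$,
\begin{equation}
z=\left(1-\frac{2\mu}{b}\right)^{-1/2}=1+\frac\mu b+\frac{3\mu^2}{2b^2}+O(\mu^3).\label{exact}
\end{equation}

The first-order field is $h_{tt}=2U$ and $h_{ij}=2U\delta_{ij}$, with $U=1/s-1/b$. Thus $R_{uu}=-2/b$, $R^\gamma{}_\gamma=-4/b$, and $F_\alpha=0$. This gives $z_1=1/b$ and $W=-1/(2b^2)$. By Eq.~\eqref{iso}, $L_3=-8U/s^4$, and so
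\begin{equation}
\int_{\epsilon<s<b}L_3=-\frac{16\pi}{\epsilon^2}+\frac{32\pi}{b\epsilon}-\frac{16\pi}{b^2}.
\end{equation}
The subtractions in Eq.~\eqref{I} cancel the first two terms, leaving $I=-16\pi/b^2$. Equation~\eqref{main} then gives
\begin{equation}
z_2=-\frac{3}{2b^2}+\frac{3}{b^2}=\frac{3}{2b^2},
\end{equation}
in agreement with Eq.~\eqref{exact}.

\end{document}
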